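\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bZ}{\mathbb{Z}}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\fNash}{fNash}
\DeclareMathOperator{\Spec}{Spec}
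\DeclareMathOperator{\gr}{gr}

\title{Higher Nash blowups of products and fiber products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yasuda proved in characteristic zero that the flag higher Nash blowup commutes
with products, and asked whether it agrees with the simple one in dimension at
least two. We prove in every characteristic that the simple higher Nash blowup
of a product of two varieties of positive dimension is already the product of
their flag blowups. In characteristic zero, we extend the product theorem to
fiber products over a dense open subset of any base, and show that the two
blowups of any variety agree outside finitely many points. Nevertheless the
answer to Yasuda's question is negative: in every dimension at least two there is
a normal variety whose two blowups differ in all orders $n\ge2$.
\end{abstract}

\maketitle

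\section{Introduction}

Fix an algebraically closed field $k$ and an integer $n\ge1$, and let $X$ be a
variety over $k$. A smooth point $x\in X$ has infinitesimal neighborhoods
$x^{(0)}\subset x^{(1)}\subset\cdots$, from which Yasuda built two modifications
of $X$. The {\em simple $n$-th Nash blowup} $\Nash_n(X)$ parametrizes the
$x^{(n)}$ and their limits \cite{Y1}. The {\em flag $n$-th Nash blowup}
$\fNash_n(X)$ parametrizes the chains $(x^{(0)},\dots,x^{(n)})$ and their limits
$Z_*=(Z_0,\dots,Z_n)$ \cite{Y2}. They are related by the projective birational
morphism
\[
 \rho_n:\fNash_n(X)\to\Nash_n(X),\quad Z_*\mapsto Z_n,
\]
and for $n=1$ both are the classical Nash blowup.

The main theorem of \cite{Y2} states that
\[
 \fNash_n(X)\times\fNash_n(Y)\cong\fNash_n(X\times Y)
\]
in characteristic zero. The same formula is false for the simple blowup
\cite[Example 5.9]{Y2}. On the other hand, Yasuda found that for a product of two
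or more formal curves, one of the two blowups is regular exactly when the other
is. He asked whether this is an accident, or whether the two blowups agree for
all varieties of dimension at least two \cite[Problem 5.11]{Y2}. Later work on
higher Nash blowups has dealt mainly with toric varieties \cite{Duarte,TY,CDG}
and with analogues of Nobile's theorem \cite{DNB,Saoji}. We know of no subsequent
result on products or on this problem.

Our first result strengthens the product theorem. On a product, the last cluster
alone determines both flags, even in families.

\begin{theorem}\label{thm-product}
Let $X$ and $Y$ be varieties of positive dimension, in any characteristic. Then
there are canonical isomorphisms
\[
 \fNash_n(X)\times\fNash_n(Y)\cong\fNash_n(X\times Y)\cong\Nash_n(X\times Y),
\]
whose composite takes $(U_*,V_*)$ to $\bigcup_{j=0}^nU_j\times V_{n-j}$.
\end{theorem}

This determines the behavior of the simple blowup under products and smooth
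morphisms (Corollary \ref{cor-smooth}). Next we replace $\Spec k$ by an arbitrary
base.

\begin{theorem}\label{thm-fiber}
Suppose that $k$ has characteristic zero, and let $S$ be an irreducible variety.
To each morphism of varieties $f:X\to S$ one can attach a dense open subset
$S_f\subset S$, depending on $n$, so that the following hold.
\begin{enumerate}
\item For every morphism of varieties $Y\to S_f$, the scheme $X\times_SY$ is a
variety, and there is a canonical finite birational morphism
\[
 \mu:\fNash_n(X)\times_S\fNash_n(Y)\to\fNash_n(X\times_SY).
\]
\item For every morphism of varieties $g:Y\to S$, the morphism $\mu$ is an
isomorphism over $S_f\cap S_g$.
\item If $\dim S>0$, then over $S_f\cap S_g$ we also have
\[
 \Nash_n(X)\times_S\Nash_n(Y)\cong\Nash_n(X\times_SY).
\]
\end{enumerate}
\end{theorem}

Yasuda's theorem is the case $S=\Spec k$ of (2). When $Y$ is a point, (1) says
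that up to normalization the flag blowup commutes with passing to a general
fiber. For $n=1$, comparisons of this kind are familiar from the study of the
Whitney conditions; see \cite{Teissier}. The morphism in (1) need not be an
isomorphism, however small $S_f$ is (Example \ref{expl-finite}).

The method behind Theorem \ref{thm-fiber} also compares the two blowups of a
variety having no product structure.

\begin{theorem}\label{thm-finite}
Let $X$ be a variety in characteristic zero. Then $\rho_n$ is an isomorphism over
the complement of a finite subset of $X$. In particular, outside this subset
$\Nash_n(X)$ dominates $\Nash_m(X)$ for all $m\le n$.
\end{theorem}

This is false in every positive characteristic, for every $n\ge2$ (Proposition
\ref{prop-char-p}). For a curve in characteristic zero, the finite subset may be
taken empty when $n\gg0$, because $\Nash_n$ is then the normalization \cite{Y1}.
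In higher dimension, neither normality nor taking $n$ large removes it, and
Yasuda's problem has a negative answer.

\begin{theorem}\label{thm-counter}
Suppose that $k$ has characteristic zero. For each $d\ge2$ there is an
irreducible normal affine variety $X$ of dimension $d$ such that, for every
$n\ge2$, the morphism $\rho_n$ contracts a curve and there is no $X$-morphism
$\Nash_n(X)\to\Nash_1(X)$. In particular, $\Nash_n(X)$ and $\fNash_n(X)$ are not
isomorphic over $X$.
\end{theorem}

After the preliminaries of \S\ref{sec-prelim}, we prove Theorems
\ref{thm-product}, \ref{thm-finite}, \ref{thm-fiber} and \ref{thm-counter} in
\S\S\ref{sec-product}, \ref{sec-compare}, \ref{sec-fiber} and \ref{sec-counter}
respectively.

\subsection{Convention}

The characteristic of $k$ is arbitrary unless specified. Since fiber products may
be reducible, a {\em variety} is a reduced separated $k$-scheme of finite type
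and pure dimension. Its smooth locus is written $X_{sm}$. Points are closed
points, and zero-dimensional closed subschemes are called {\em clusters}. A
{\em bundle} is a locally free sheaf of constant finite rank, and a
{\em subbundle} is a subsheaf whose quotient is a bundle.

\section{Higher Nash blowups and vector bundles}\label{sec-prelim}

This section restates the definitions in terms of bundles. As in \cite{Y1},
$\Nash_n(X)$ is the reduced closure of $\{(x,x^{(n)})\mid x\in X_{sm}\}$ in
$X\times\Hilb(X)$. Likewise $\fNash_n(X)$ is the reduced closure of
$\{(x^{(0)},\dots,x^{(n)})\mid x\in X_{sm}\}$ in $X\times\Hilb(X)^n$. Both are
projective over $X$ and contain $X_{sm}$ as a dense open subset.

Every morphism between blowups constructed below is the identity on a common
dense open subset. Such morphisms are unique, so they can be constructed locally,
and two of them in opposite directions are mutually inverse. We may therefore
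assume that $X=\Spec R$.

Call a morphism $T\to X$ {\em admissible} if $T$ is a variety in which the
inverse image of $X_{sm}$ is dense. Let $I\subset\cO_T\otimes R$ be the ideal of
its graph, and let $J_i\subset\cO_T\otimes R$ consist of the sections which lie
in $I^i$ on a dense open subset. Then $J_1=I$ and $J_iJ_l\subset J_{i+l}$. Put
\[
 \cQ^i_X(T):=(\cO_T\otimes R)/J_{i+1}.
\]
This is the pullback of the sheaf of principal parts of order $i$, modulo
torsion. The next lemma is a form of the universal property of Oneto and Zatini
\cite{OZ}; see also \cite[\S1]{Y1}.

\begin{lemma}\label{lem-universal}
Let $T\to X$ be admissible.
\begin{enumerate}
\item A quotient bundle of $\cO_T\otimes R$ which agrees with $\cQ^i_X(T)$ on a
dense open subset is equal to $\cQ^i_X(T)$.
\item The morphism $T\to X$ lifts to $\Nash_n(X)$ if and only if $\cQ^n_X(T)$ is
a bundle. It lifts to $\fNash_n(X)$ if and only if $\cQ^i_X(T)$ is a bundle for
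all $i\le n$. These bundles are then the structure sheaves of the pullbacks of
the universal clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T$ is reduced, a section of a bundle vanishing on a dense open subset is
zero. This gives (1), and the ``only if'' in (2) follows by applying (1) to the
universal clusters. Conversely, if $\cQ^i_X(T)$ is a bundle, it defines a
morphism $T\to\Hilb(X)$ which takes every point over $x\in X_{sm}$ to $x^{(i)}$.
Such points are dense and $T$ is reduced, so we obtain the required lifts.
\end{proof}

When $T\to X$ lifts to $\fNash_n(X)$, we filter $\cA=\cQ^n_X(T)$ by the
subbundles $F^i\cA:=J_i/J_{n+1}$, with $F^i\cA:=0$ for $i>n$. The filtration is
multiplicative, and $\cA/F^{i+1}\cA=\cQ^i_X(T)$ for $i\le n$. If $\dim X>0$, then
$\gr^i\cA$ has positive rank for $0\le i\le n$. At a point over $Z_*$, the fiber
$A$ of $\cA$ is the coordinate ring of $Z_n$, and $F^{i+1}A$ is the ideal of
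$Z_i$.

\begin{lemma}\label{lem-descent}
Let $\nu:T\to W$ be a surjective morphism of varieties, and let
$\phi:\cE\to\cE'$ be a map from a quasi-coherent sheaf to a bundle on $W$. If the
image of $\nu^*\phi$ is a subbundle, then the image of $\phi$ is a subbundle,
which pulls back to the image of $\nu^*\phi$. If $\cE$ is also a bundle, the same
conclusion holds for the kernel.
\end{lemma}

\begin{proof}
The cokernel of $\phi$ is coherent with fibers of constant dimension. As $W$ is
reduced, it is a bundle. So the image is locally a direct summand of $\cE'$, and
the surjection from $\cE$ onto it splits locally.
\end{proof}

We say that a subbundle or a quotient bundle on $T$ {\em descends} if it is the
pullback of one on $W$.

\section{Compatibility with products}\label{sec-product}

Let $X=\Spec R$ and $Y=\Spec R'$ have positive dimension. Put
\[
 T:=\fNash_n(X)\times\fNash_n(Y),\quad \cA:=\cQ^n_X(T),\quad \cB:=\cQ^n_Y(T),
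\]
and for $0\le m\le n$ put
\[
 \cK_m:=\sum_{i+l=m+1}F^i\cA\otimes F^l\cB,\qquad
 \cC_m:=(\cA\otimes\cB)/\cK_m.
\]
Locally on $T$ we can split the filtrations, say $\cA=\bigoplus_{i=0}^n\cA^i$ and
$\cB=\bigoplus_{l=0}^n\cB^l$, with all summands of positive rank. Then
\begin{equation}\label{eq-split}
 \cK_m=\bigoplus_{i+l>m}\cA^i\otimes\cB^l,\qquad
 \cC_m\cong\bigoplus_{i+l\le m}\cA^i\otimes\cB^l.
\end{equation}
The following construction is due to Yasuda \cite[Lemma 3.3]{Y2}. We include the
argument to show that it is independent of the characteristic.

\begin{lemma}\label{lem-mu}
The $\cC_m$ define a surjective birational morphism
$\mu:T\to\fNash_n(X\times Y)$. The $m$-th cluster of $\mu(U_*,V_*)$ is
$\bigcup_{j=0}^mU_j\times V_{m-j}$.
\end{lemma}

\begin{proof}
By \eqref{eq-split}, $\cC_m$ is a quotient bundle of $\cO_T\otimes R\otimes R'$.
The ideal of the graph of $T\to X\times Y$ is generated by those of the graphs of
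$T\to X$ and $T\to Y$. Expanding its $(m+1)$-th power, we see that $\cC_m$ agrees
with $\cQ^m_{X\times Y}(T)$ on $X_{sm}\times Y_{sm}$. Lemma \ref{lem-universal}
now gives $\mu$, which is proper and birational, hence surjective. In the fiber
at $(U_*,V_*)$, the ideal of $U_j\times V_{m-j}$ consists of the summands with
$i>j$ or $l>m-j$. The intersection of these ideals consists of the summands with
$i+l>m$.
\end{proof}

The point is that the two filtrations can be recovered from $\cK_n$ alone, by
passing back and forth between them.

\begin{lemma}\label{lem-zigzag}
Let $0\le j\le n$.
\begin{enumerate}
\item The map $\cA\to(F^j\cB)^\vee\otimes\cC_n$ induced by multiplication has
kernel $F^{n+1-j}\cA$, and its image is a subbundle.
\item The contraction $\cK_n\otimes(\cA/F^{n+1-j}\cA)^\vee\to\cB$ has image
$F^{j+1}\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq-split}. The first map kills $\cA^i$ for $i>n-j$. It is split
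injective on $\bigoplus_{i\le n-j}\cA^i$, as one sees by multiplying by a nowhere
vanishing local section of $\cB^j$. The image of the second map is the sum of
those $\cB^l$ such that $i+l>n$ for some $i\le n-j$, that is, such that
$l\ge j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-product}]
Put $W:=\Nash_n(X\times Y)$ and $\nu:=\rho_n\circ\mu:T\to W$. Then $\nu$ is
surjective, and the bundle of algebras $\cC_W:=\cQ^n_{X\times Y}(W)$ pulls back
to $\cC_n$. We may take $\cB^0=\cO_T\cdot1$ in \eqref{eq-split}, so the map
$\cO_T\otimes R\to\cC_n$ identifies $\cA$ with a subbundle of $\cC_n$. By Lemma
\ref{lem-descent}, $\cA$ descends to the image $\cA_W$ of
$\cO_W\otimes R\to\cC_W$. In the same way $\cB$ descends to $\cB_W\subset\cC_W$,
and then $\cK_n$ descends to the kernel of the multiplication
$\cA_W\otimes\cB_W\to\cC_W$.

Suppose that $F^j\cB$ descends, as it does for $j=0$. Then the first map of Lemma
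\ref{lem-zigzag} is the pullback of a map of bundles on $W$, so $F^{n+1-j}\cA$
descends by Lemma \ref{lem-descent}. Consequently the second map is a pullback as
well, and $F^{j+1}\cB$ descends. By induction, both filtrations descend.

Thus for $i\le n$ the bundle $\cA/F^{i+1}\cA$ descends to a quotient bundle of
$\cO_W\otimes R$. This agrees with $\cQ^i_X(W)$ on $X_{sm}\times Y_{sm}$, where
$\nu$ is an isomorphism. By Lemma \ref{lem-universal}, $W\to X$ lifts to
$\fNash_n(X)$. Similarly $W\to Y$ lifts to $\fNash_n(Y)$. We obtain a morphism
$W\to T$, and so $\mu$ and $\rho_n$ are both isomorphisms.
\end{proof}

\begin{corollary}\label{cor-smooth}
The following hold in any characteristic.
\begin{enumerate}
\item If $Y\to X$ is a smooth morphism of varieties of positive relative
dimension, then $\Nash_n(Y)\cong\fNash_n(Y)\cong\fNash_n(X)\times_XY$.
\item If $X$ and $Y$ have positive dimension, then $\Nash_n(X\times Y)$ and
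$\Nash_n(X)\times\Nash_n(Y)$ are isomorphic over $X\times Y$ if and only if
$\rho_n$ is an isomorphism for both $X$ and $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We may assume $\dim X>0$. Principal parts commute with \'etale base change,
hence so do both blowups. Locally $Y$ is \'etale over $X\times\bA^c$ with $c>0$,
and Theorem \ref{thm-product} applies to this product.

(2) By Theorem \ref{thm-product}, the first condition means that
$\rho_n\times\rho_n$ is an isomorphism. Restrict it over $X\times\{y\}$ and
$\{x\}\times Y$ with $x$ and $y$ smooth points.
\end{proof}

\section{Comparison of simple and flag blowups}\label{sec-compare}

In this section and the next, $k$ has characteristic zero. Let $X=\Spec R$ and
let $t=(t_1,\dots,t_s):X\to\bA^s$ be a morphism. For admissible $T\to X$, put
\[
 \tau_l:=1\otimes t_l-t_l\otimes1\in J_1.
\]
In a fiber over $x\in X$, this becomes the class of $t_l-t_l(x)$. We write
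$(\tau)$ for the ideal generated by the $\tau_l$, and use multi-index notation
$\tau^\beta$.

\begin{definition}
Let $Z_*\in\fNash_n(X)$ and let $A$ be the filtered coordinate ring of $Z_n$. A
{\em $t$-basis} at $Z_*$ is a family of elements $a_\lambda\in F^{e_\lambda}A$,
$0\le e_\lambda\le n$, such that for each $i\le n$ the $\tau^\beta a_\lambda$
with $|\beta|+e_\lambda=i$ form a basis of $\gr^iA$.
\end{definition}

We produce $t$-bases by differentiating along a resolution. The last step of the
proof is the standard argument behind Zariski's lemma on derivations
\cite{Zariski}.

\begin{proposition}\label{prop-basis}
Let $T\to\fNash_n(X)$ be a resolution of singularities such that $T\to\bA^s$ is
smooth. Then there is a $t$-basis at every point of $\fNash_n(X)$.
\end{proposition}

\begin{proof}
Let $p\in T$ lie over the given point. Consider the graded $k$-algebra
\[
 G:=\bigoplus_{i\ge0}(J_i/J_{i+1})\otimes_{\cO_T}k(p),
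\]
which agrees with $\gr A$ in degrees at most $n$. By smoothness, there are vector
fields $\xi_1,\dots,\xi_s$ on $T$ near $p$ with $\xi_l(t_m)=-\delta_{lm}$. Let
them act on $\cO_T\otimes R$ through the first factor. By the Leibniz rule,
$\xi_l(I^i)\subset I^{i-1}$, and hence $\xi_l(J_i)\subset J_{i-1}$. For
$h\in\cO_T$ and $a\in J_i$ we have
\[
 \xi_l(ha)-h\xi_l(a)=\xi_l(h)a\in J_i.
\]
So the induced map $J_i/J_{i+1}\to J_{i-1}/J_i$ is $\cO_T$-linear, and it passes
to the fiber at $p$. We get derivations $\xi_l$ of $G$, of degree $-1$, with
$\xi_l(\tau_m)=\delta_{lm}$.

Choose homogeneous elements $a_\lambda\in G$ whose classes form a basis of
$G/(\tau)$. By induction on the degree, the $\tau^\beta a_\lambda$ span $G$.
Suppose that $\sum c_{\beta\lambda}\tau^\beta a_\lambda=0$ is a nontrivial
relation, and take $\gamma$ with $|\gamma|$ minimal such that some
$c_{\gamma\lambda}$ is nonzero. Applying
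$\xi_1^{\gamma_1}\cdots\xi_s^{\gamma_s}$ and reducing modulo $(\tau)$, we obtain
$\gamma!\sum_\lambda c_{\gamma\lambda}a_\lambda\equiv0$, a contradiction. Thus
the $\tau^\beta a_\lambda$ form a basis of $G$. Lifting the $a_\lambda$ of degree
at most $n$ to $A$ gives a $t$-basis.
\end{proof}

\begin{lemma}\label{lem-rho}
If $s\ge1$ and there is a $t$-basis at every point of $\fNash_n(X)$, then
$\rho_n$ is an isomorphism.
\end{lemma}

\begin{proof}
Put $W:=\Nash_n(X)$. For $i\le n$, let $\phi$ be multiplication by $\tau_1^{n-i}$
on $\cQ^n_X(W)$. Its pullback to $\fNash_n(X)$ induces a map
$\cA/F^{i+1}\cA\to\cA$. On each fiber, this takes the basis
$\{\tau^\beta a_\lambda\mid|\beta|+e_\lambda\le i\}$ to a part of a basis. Hence
it is an isomorphism onto a subbundle. By Lemma \ref{lem-descent}, the image of
$\phi$ is a bundle. Through $\phi$ it is a quotient of $\cO_W\otimes R$, which
agrees with $\cQ^i_X(W)$ on $X_{sm}$. By Lemma \ref{lem-universal}, $W\to X$
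lifts to $\fNash_n(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
We may suppose that $X$ is closed in $\bA^r$, with coordinates $x_1,\dots,x_r$.
Take a resolution $T\to\fNash_n(X)$ \cite{Hironaka}. By generic smoothness, each
$x_l:T\to\bA^1$ is smooth over the complement of a finite set $\Sigma_l$.
Proposition \ref{prop-basis} and Lemma \ref{lem-rho}, with $s=1$ and $t=x_l$,
show that $\rho_n$ is an isomorphism over the open subset
$\{x_l\notin\Sigma_l\}$ of $X$. The points lying in none of these open subsets
belong to the finite set $\Sigma_1\times\dots\times\Sigma_r$.
\end{proof}

\section{Compatibility with fiber products}\label{sec-fiber}

Let $f:X\to S$ be as in Theorem \ref{thm-fiber}, and put $s:=\dim S$. We choose a
dense affine open subset $S_f\subset S$ such that
\begin{itemize}
\item[(a)] there is an \'etale morphism $t:S_f\to\bA^s$;
\item[(b)] $X_{sm}$ and some resolution of $\fNash_n(X)$ are smooth over $S_f$;
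\item[(c)] over $S_f$, both $X$ and $\fNash_n(X)$ are flat with geometrically
reduced fibers, and $X_{sm}$ meets each fiber in a dense subset.
\end{itemize}
This is possible by generic smoothness, generic flatness and the constructibility
of the conditions on the fibers \cite[9.5.3, 9.7.7]{EGA}. By Proposition
\ref{prop-basis}, there is a $t$-basis at every point of $\fNash_n(X)$ over
$S_f$.

\begin{proof}[Proof of Theorem \ref{thm-fiber}]
We may suppose that $S=S_f$, $X=\Spec R$ and $Y=\Spec R'$. Put
$T:=\fNash_n(X)\times_S\fNash_n(Y)$. By (c), the morphisms $X\times_SY\to Y$ and
$T\to\fNash_n(Y)$ are flat with reduced fibers, so their sources are reduced.
These morphisms are also open, so (c) shows that $X_{sm}\times_SY_{sm}$ is dense
in both sources. By (b), this subset is smooth of pure dimension. Thus
$X\times_SY$ and $T$ are varieties. Put $W:=\fNash_n(X\times_SY)$. Then $T$ and
$W$ are admissible over each of $X$, $Y$ and $X\times_SY$.

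We first construct $\mu$. The filtered bundles $\cA:=\cQ^n_X(T)$ and
$\cB:=\cQ^n_Y(T)$ are algebras over $\cP:=\cQ^n_S(T)$, and
$\cP=\cO_T[\tau_1,\dots,\tau_s]/(\tau)^{n+1}$ by (a). For $m\le n$, put
\[
 \cC_m:=(\cA\otimes_{\cP}\cB)\Big/\sum_{i+l=m+1}F^i\cA\cdot F^l\cB.
\]
This is a quotient of $\cO_T\otimes\cO(X\times_SY)$. As in Lemma \ref{lem-mu}, it
agrees with $\cQ^m_{X\times_SY}(T)$ on $X_{sm}\times_SY_{sm}$.

Given a point of $T$, extend a $t$-basis to local sections
$a_\lambda\in F^{e_\lambda}\cA$. We may take the unique one with $e_\lambda=0$ to
be $1$. Near this point, the $\tau^\beta a_\lambda$ with $|\beta|+e_\lambda=i$
still form a basis of $\gr^i\cA$ for $i\le n$, and they vanish for $i>n$. Hence
\[
 \cA=\bigoplus_\lambda\bigl(\cP/(\tau)^{n+1-e_\lambda}\bigr)a_\lambda,\qquad
 F^i\cA=\bigoplus_\lambda(\tau)^{\max(0,\,i-e_\lambda)}a_\lambda.
\]
Since $(\tau)F^l\cB\subset F^{l+1}\cB$, it follows that
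\begin{equation}\label{eq-fiber}
 \cC_m=\bigoplus_{e_\lambda\le m}\bigl(\cB/F^{m+1-e_\lambda}\cB\bigr)a_\lambda.
\end{equation}
So $\cC_m$ is a bundle, and Lemma \ref{lem-universal} gives $\mu:T\to W$. It is
proper and birational, hence surjective. The image of $\cO_T\otimes R'$ in
$\cC_m$ is the summand $\cB/F^{m+1}\cB$ of \eqref{eq-fiber} with $a_\lambda=1$.
By Lemmas \ref{lem-descent} and \ref{lem-universal}, $W\to Y$ lifts to
$\fNash_n(Y)$.

To finish (1), we show that each fiber $\Phi$ of $\mu$ is finite. All points
$(U_*,V_*)\in\Phi$ lie over the same $(x,y)$, and by the last paragraph they have
the same $V_*$. Let $A$ and $C_m$ be the fibers of $\cA$ and $\cC_m$ at such a
point, and give $\bar A:=A/(\tau)$ the quotient filtration. Then
\[
 \bar A/F^{m+1}\bar A=C_m/\fm_yC_m.
\]
So the filtered quotient $\bar A$ of $R$ is also the same for all points of
$\Phi$. Choose once and for all $r_\kappa\in R$ and integers $d_\kappa$ such
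that, for each $i$, the $r_\kappa$ with $d_\kappa\ge i$ give a basis of
$F^i\bar A$. We claim that at every point of $\Phi$, the elements
\begin{equation}\label{eq-chart}
 (t-t(x))^\beta r_\kappa\in R,\qquad|\beta|+d_\kappa\le m,
\end{equation}
give a basis of $A_m:=A/F^{m+1}A$. Indeed, if $|\beta|=b\le m$, then $\tau^\beta$
kills $F^{m+1-b}A_m$. So the elements \eqref{eq-chart} with $|\beta|=b$ span
$(\tau)^bA_m/(\tau)^{b+1}A_m$, and together they span $A_m$. A $t$-basis induces
a basis of $\gr\bar A$, so the $d_\kappa$ coincide with the $e_\lambda$ up to
order. Hence the number of elements \eqref{eq-chart} is $\dim A_m$, which proves
the claim.

Now $U_m$ is a point of a Grassmannian of quotients of $R/\fm_x^{m+1}$, and by
the claim it stays in one affine chart as $(U_*,V_*)$ runs over $\Phi$. So the
complete scheme $\Phi$ has an injective morphism to an affine space. Therefore it
is finite.

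For (2), shrink $S$ to $S_f\cap S_g$. A resolution of $\fNash_n(Y)$ is then
smooth over $S$, hence over $\bA^s$ via $t$. So there is a $t$-basis at every
point of $\fNash_n(Y)$ as well, and \eqref{eq-fiber} holds with $X$ and $Y$
interchanged. Thus $W\to X$ lifts to $\fNash_n(X)$. The two lifts give a morphism
$W\to T$, which is inverse to $\mu$.

Finally, if $\{a_\lambda\}$ and $\{b_{\lambda'}\}$ are $t$-bases at $U_*$ and
$V_*$, then \eqref{eq-fiber} shows that $\{a_\lambda b_{\lambda'}\}$, with the
terms of degree greater than $n$ omitted, is a $t$-basis at $\mu(U_*,V_*)$. When
$s\ge1$, Lemma \ref{lem-rho} therefore applies to $X$, $Y$ and $X\times_SY$, and
(3) follows from (2).
\end{proof}

\begin{example}\label{expl-finite}
Let $n=1$ and $S=\Spec k[t]$. Let $X$ be the spectrum of
$k[t,x,y]\subset k[t,u]$, where
\[
 x=u^5,\qquad y=u^{13}+u^{14}+tu^{17}.
\]
The derivatives of $y$ with respect to $x$ and $t$ are
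$y_x=(13u^8+14u^9+17tu^{12})/5$ and $y_t=u^{17}$, and
$\Nash_1(X)=\Spec k[t,x,y,y_x,y_t]$. Let $Y$ be any point $t=c$ of $S_f$. Then
$\mu$ corresponds to the inclusion of subrings
$k[x,y,y_x]\subset k[x,y,y_x,u^{17}]$ of $k[u]$. The smaller ring is generated by
$x$, $y_x$ and $13y-5xy_x$, which have orders $5$, $8$ and $14$ in $u$. The
monomials in these generators of order less than $18$ have the distinct orders
$0,5,8,10,13,14,15,16$. So this ring does not contain $u^{17}$, and $\mu$ is not
an isomorphism.
\end{example}

\section{Counterexamples}\label{sec-counter}

\subsection{Normal varieties}

Suppose that $k$ has characteristic zero, and fix $d\ge2$. Take an elliptic curve
$C$ with a point $P_1$ of infinite order, for instance the point $(0,0)$ of
$b^2+b=a^3-a$. Write $P_l$ for the $l$-th multiple of $P_1$, so that $P_0$ is the
origin. For $j\in\bZ_{\ge0}$ and $\alpha\in\bZ_{\ge0}^{d-2}$, define divisors
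\[
 D:=\tfrac54P_1+\tfrac12P_{-3}-\tfrac12P_{-1},\qquad
 D_{j,\alpha}:=\lfloor jD\rfloor+|\alpha|P_1.
\]
With variables $y$ and $u=(u_1,\dots,u_{d-2})$, put
\[
 R:=\bigoplus_{j,\alpha}H^0(C,D_{j,\alpha})\,y^ju^\alpha\subset k(C)[y,u],
 \qquad X:=\Spec R.
\]
This is the multigraded section ring of the ample $\mathbb Q$-divisors
$D,P_1,\dots,P_1$. Such a ring is a finitely generated normal domain
\cite[Theorem 3.1]{AH}. By ampleness its fraction field is $K:=k(C)(y,u)$, so
$\dim X=d$.

The degree of $D_{j,\alpha}$ is $\delta(j)+|\alpha|$, where
\[
 \delta(j):=2\lfloor j/2\rfloor+\lfloor j/4\rfloor
 \qquad(\text{with values }0,0,2,2,5,5,7,7,\dots).
\]
Its sum in the group $C$ is $P_l$ with
$l=\lfloor j/4\rfloor+2\epsilon+|\alpha|$, where $\epsilon\in\{0,1\}$ is the
parity of $j$. Hence $D_{j,\alpha}$ is linearly equivalent to a multiple of $P_0$
exactly when $\alpha=0$ and $j\in\{0,2\}$. By the Riemann--Roch theorem, the set
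of orders at $P_0$ of nonzero elements of $H^0(C,D_{j,\alpha})$ is $\{0\}$ and
$\{0,2\}$ respectively in these two cases. In all other cases it is
$\{i\mid0\le i<\delta(j)+|\alpha|\}$.

Let $E_{i,\alpha}$ be the set of those $j$ for which the order $i$ occurs. Then
$E_{i,\alpha}=\{j\ge0\mid\delta(j)+|\alpha|>i\}$, with the three exceptions
\[
 E_{0,0}=\{0,2,3,4,\dots\},\quad E_{1,0}=\{3,4,5,\dots\},\quad
 E_{2,0}=\{2,4,5,6,\dots\}.
\]
For $\beta=(m,i,\alpha)\in\bZ_{\ge0}^d$, let $e(\beta)$ be the $(m+1)$-th
smallest element of $E_{i,\alpha}$. Put $O:=\cO_{C,P_0}$ and let $z\in O$ be a
uniformizer. Then $R$ has a $k$-basis of the form
\[
 f_\beta=y^{e(\beta)}z^iu^\alpha g_\beta\qquad(\beta\in\bZ_{\ge0}^d),
\]
where $g_\beta\in O$ and $g_\beta(P_0)=1$. Below we always write
$\beta=(m,i,\alpha)$ and $\beta'=(m',i',\alpha')$.

\begin{lemma}\label{lem-numerical}
Suppose that $\alpha'=\alpha$, $|\beta'|>|\beta|$ and $\beta'\ne(0,2,0)$. Then
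\[
 e(\beta')-e(\beta)\ge
 \begin{cases}1+i-i'&\text{if }i'\ge i,\\0&\text{if }i'<i.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $r_a:=\min E_{a,\alpha}$, except that $r_0:=1$ and $r_2:=3$ when $\alpha=0$.
Then $e(m,i,\alpha)=r_i+m$, except at $(0,0,0)$ and $(0,2,0)$, where $e$ is
smaller by one. Since $\beta'$ is neither of these and $m'-m\ge1+i-i'$, we have
\[
 e(\beta')-e(\beta)\ge r_{i'}-r_i+1+i-i'.
\]
So it suffices to show that $0\le r_b-r_a\le b-a+1$ for $a\le b$. If $\alpha\ne0$
or $a\ge3$, this holds because $\delta$ is nondecreasing and
$\delta(j+2)\ge\delta(j)+2$. Suppose that $\alpha=0$ and $a\le2$. We have
$(r_0,r_1,r_2,r_3)=(1,3,3,4)$, which gives $r_a\le r_b$ and $r_a\ge a+1$.
Moreover $r_b\le b+2$ for all $b$, because $\delta(j)\ge j-1$.
\end{proof}

Let $Q^h$ be the generic fiber of $\cQ^h_X(X)$, a $K$-vector space, and let
$[f]\in Q^h$ denote the class of $1\otimes f$.

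\begin{lemma}\label{lem-coefficients}
For each $h\ge0$, the $[f_\beta]$ with $|\beta|\le h$ form a basis of $Q^h$.
Write $[f_{\beta'}]=\sum_{|\beta|\le h}c^h_{\beta'\beta}[f_\beta]$. Then
$c^h_{\beta'\beta}=0$ unless $\alpha'-\alpha\in\bZ_{\ge0}^{d-2}$, and
\[
 c^h_{\beta'\beta}\in
 y^{e(\beta')-e(\beta)}z^{\max(0,\,i'-i)}u^{\alpha'-\alpha}\,O.
\]
\end{lemma}

\begin{proof}
We use a higher-order Jacobian matrix, as is done for toric varieties in
\cite{CDG}. In the coordinates $x=(y,z,u)$, identify $[f]$ with the vector
$(\partial^\gamma f)_{|\gamma|\le h}$. Put $\sigma(\beta):=(e(\beta),i,\alpha)$.
Then
\[
 x^\gamma\partial^\gamma f_\beta=x^{\sigma(\beta)}g_{\gamma\beta},\qquad
 g_{\gamma\beta}\in O,\qquad
 g_{\gamma\beta}(P_0)=\gamma!\binom{\sigma(\beta)}{\gamma}.
\]
Consider the square matrix of the $\binom{\sigma(\beta)}{\gamma}$ with
$|\gamma|,|\beta|\le h$, and group its rows and columns by their last $d-1$
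indices. It is block triangular. The diagonal block belonging to $(i,\alpha)$ has
entries $\binom{e(m,i,\alpha)}{l}$ with $0\le l,m\le h-i-|\alpha|$. This block is
invertible by Vandermonde's formula, since the $e(m,i,\alpha)$ are distinct. So
$(g_{\gamma\beta})_{|\gamma|,|\beta|\le h}$ is invertible over $O$. This proves
the first assertion, and shows that
\begin{equation}\label{eq-first}
 c^h_{\beta'\beta}\in x^{\sigma(\beta')-\sigma(\beta)}O.
\end{equation}

The vectors $\sum_{|\beta|\le h}\sigma(\beta)$ and $\sum_{|\gamma|\le h}\gamma$
differ only in their first entries. Hence
$\det(\partial^\gamma f_\beta)_{|\gamma|,|\beta|\le h}$ is a power of $y$ times a
unit of $O$. All derivatives of elements of $R$ lie in $O[y,u]$, so Cramer's rule
gives $c^h_{\beta'\beta}\in O[y^{\pm1},u]$. Together with \eqref{eq-first}, this
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
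Fix $n\ge2$ and an integer $M$ greater than all $e(\beta)$ with $|\beta|\le n$.
Let $C^\circ$ be a neighborhood of $P_0$ on which $z$ is regular and which misses
the support of $D$. Put $T:=\bG_m\times C^\circ\times\bA^{d-2}$, with coordinates
$w$ on the first factor and $v_l$ on the last. The substitution
\[
 y=wz,\qquad u_l=z^Mv_l
\]
defines a birational morphism $T\to X$. It maps the curve
$\Lambda:=\bG_m\times\{P_0\}\times\{0\}$ to a point.

Let $1\le h\le n$ and $|\beta|\le h<|\beta'|$. Lemmas \ref{lem-numerical} and
\ref{lem-coefficients} describe $c=c^h_{\beta'\beta}$ as follows.
\begin{enumerate}
\item If $\alpha'\ne\alpha$, then by the choice of $M$, the function $c$ is
regular along $\Lambda$ and vanishes on it.
\item If $\alpha'=\alpha$, $\beta'\ne(0,2,0)$ and $i'\ge i$, then
$c\in zO[w^{\pm1}]$. Again it is regular along $\Lambda$ and vanishes on it.
\item If $\alpha'=\alpha$, $\beta'\ne(0,2,0)$ and $i'<i$, then $c\in O[y]$. So it
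is regular along $\Lambda$ and constant on it.
\item Otherwise $h=1$, $\beta'=(0,2,0)$, and $\beta$ is $(0,0,0)$, $(1,0,0)$ or
$(0,1,0)$. Then $c$ lies in $y^2z^2O$, $z^2O$ or $y^{-1}zO$ respectively, and so
is regular along $\Lambda$. The first two coefficients vanish on $\Lambda$. The
third restricts to $2/w$, as one reads off from the row $\gamma=(0,1,0)$, in which
$g_{\gamma\beta}(P_0)=i$.
\end{enumerate}

Thus at each point of $\Lambda$, the $[f_\beta]$ with $|\beta|\le h$ generate the
coherent sheaf $\cQ^h_X(T)$. Being independent over $K$, they form a basis of it
near $\Lambda$. By Lemma \ref{lem-universal}, a neighborhood of $\Lambda$ maps to
$\fNash_n(X)$. Let $Z_*(w)$ be the image of $w\in\Lambda$. The ideal of $Z_h(w)$
is spanned by the elements
\[
 f_{\beta'}-\sum_{|\beta|\le h}c^h_{\beta'\beta}(w)f_\beta,\qquad|\beta'|>h.
\]
Since (4) does not occur for $h=n$, the cluster $Z_n(w)$ is independent of $w$.
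On the other hand, the ideal of $Z_1(w)$ contains
$f_{(0,2,0)}-(2/w)f_{(0,1,0)}$ but not $f_{(0,1,0)}$. So the $Z_1(w)$ are
pairwise distinct, and $\rho_n$ contracts the curve formed by the $Z_*(w)$. An
$X$-morphism $\Nash_n(X)\to\Nash_1(X)$ would be compatible with the lifts of
$T\to X$. It would take $Z_n(w)$ to $Z_1(w)$ for all $w$, which is impossible.
\end{proof}

\subsection{Positive characteristic}

Although Theorem \ref{thm-product} holds in every characteristic, Theorem
\ref{thm-finite} does not.

\begin{proposition}\label{prop-char-p}
Suppose that $k$ has characteristic $p>0$, and let $n\ge2$. Then there are an
irreducible surface $X$ and a curve $\Gamma\subset X$ such that $\rho_n$ is not
an isomorphism over any open subset meeting $\Gamma$.
\end{proposition}

\begin{proof}
Let $q>n$ be a power of $p$, and put $N:=q(q+1)$ and
\[
 H:=\{1\}\cup\{x^{q+a}t^b\mid1\le a\le n,\ 0\le b\le n+1-a\}.
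\]
Let $R\subset k[x,t^{\pm1}]$ be the sum of the $k[t^{\pm N}]$-span of $H$ and the
ideal $(x^{q+n+1})$. It is a subring, since $2(q+1)\ge q+n+1$. Put $X:=\Spec R$
and $T:=\Spec k[x,t^{\pm1}]$. The morphism $T\to X$ is finite and birational. Let
$\Gamma$ be the image of $\{x=0\}$.

Define $Q^h$ as above, with $K=k(x,t)$. It is the ring
$K[\xi,\eta]/(\xi,\eta)^{h+1}$, in which
\[
 [x^at^b]=x^at^b(1+\xi)^a(1+\eta)^b.
\]
For $h\le n$, the classes of $q$-th powers are therefore scalars. Moreover, when
the class of a monomial $g'$ is expanded in a basis of classes of monomials $g$,
the coefficient of $[g]$ is a constant multiple of $g'/g$.

The set $H$ has $\binom{n+2}{2}$ elements. Its span in $Q^n$ contains
$[1],[x],\dots,[x^n]$, and hence also $[x^{n+1}]$. So it contains $[x][x^at^b]$
whenever $a,b\ge0$ and $a+b\le n$. As $[x]$ is a unit, $H$ gives a basis of
$Q^n$. In this basis, the coefficients of the monomials in $(x^{q+n+1})$ are
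divisible by $x$, while $[t^{lN}g]=t^{lN}[g]$ for $g\in H$. Thus $T\to X$ lifts
to $\Nash_n(X)$, and the image of the point $(x,t)=(0,c)$ depends only on $c^N$.

Next, since $p\nmid q+1$, the monomials $1$, $x^{q+1}$ and $x^{q+1}t$ give a
basis of $Q^1$. Every monomial of $R$ is a power of $t^N$ or is divisible by
$x^{q+1}$, so its coefficients are regular on $T$. Thus $T\to X$ lifts to
$\Nash_1(X)$ as well. In the cluster attached to $(0,c)$, these three monomials
form a basis, and
\[
 x^{q+1}t^2=2c\,x^{q+1}t-c^2x^{q+1}.
\]
The pair $(2c,c^2)$ determines $c$, also when $p=2$. So if $\zeta\ne1$ is a
$(q+1)$-th root of unity, then $(0,c)$ and $(0,\zeta c)$ have the same image in
$\Nash_n(X)$ and different images in $\Nash_1(X)$. Hence $\Nash_n(X)$ does not
dominate $\Nash_1(X)$ near any point of $\Gamma$.
\end{proof}

Our proofs use a separate resolution for each $n$, and they leave the following
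question open.

\begin{problem}
Can the open subset in Theorem \ref{thm-fiber} and the finite subset in Theorem
\ref{thm-finite} be chosen independently of $n$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AH}
K.\ Altmann and J.\ Hausen.
\newblock Polyhedral divisors and algebraic torus actions.
\newblock {\em Math.\ Ann.}, 334:557--607, 2006.

\bibitem{CDG}
E.\ Ch\'avez-Mart\'inez, D.\ Duarte and A.\ Giles Flores.
\newblock A higher-order tangent map and a conjecture on the higher Nash blowup
of curves.
\newblock arXiv:1803.04595.

\bibitem{Duarte}
D.\ Duarte.
\newblock Higher Nash blowup on normal toric varieties.
\newblock {\em J.\ Algebra}, 418:110--128, 2014.

\bibitem{DNB}
D.\ Duarte and L.\ N\'u\~nez-Betancourt.
\newblock Nash blowups in prime characteristic.
\newblock arXiv:2001.10491.

\bibitem{EGA}
A.\ Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie.
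\newblock {\em Publ.\ Math.\ IH\'ES}, 28, 1966.

\bibitem{Hironaka}
H.\ Hironaka.
\newblock Resolution of singularities of an algebraic variety over a field of
characteristic zero I, II.
\newblock {\em Ann.\ of Math.}, 79:109--326, 1964.

\bibitem{OZ}
A.\ Oneto and E.\ Zatini.
\newblock Remarks on Nash blowing-up.
\newblock {\em Rend.\ Sem.\ Mat.\ Univ.\ Politec.\ Torino}, 49:71--82, 1991.

\bibitem{Saoji}
S.\ Saoji.
\newblock Higher Nash blow-ups and Nobile's theorem.
\newblock arXiv:2511.08792.

\bibitem{Teissier}
B.\ Teissier.
\newblock Vari\'et\'es polaires II.
\newblock In {\em Algebraic Geometry (La R\'abida, 1981)}, Lecture Notes in
Math.\ 961, 314--491. Springer, 1982.

\bibitem{TY}
R.\ Toh-Yama.
\newblock Higher Nash blowups of the $A_3$-singularity.
\newblock {\em Comm.\ Algebra}, 47, 2019.

\bibitem{Y1}
T.\ Yasuda.
\newblock Higher Nash blowups.
\newblock {\em Compos.\ Math.}, 143:1493--1510, 2007.

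\bibitem{Y2}
T.\ Yasuda.
\newblock Flag higher Nash blowups.
\newblock arXiv:math/0610396.

\bibitem{Zariski}
O.\ Zariski.
\newblock Studies in equisingularity I.
\newblock {\em Amer.\ J.\ Math.}, 87:507--536, 1965.

\end{thebibliography}
\end{document}
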